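# Exotic traces of slice knots that are not traces: a proof without diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayden and Piccirillo proved that for every integer $n$ there are infinitely many smooth 4-manifolds that are homeomorphic to the $n$-trace of a slice knot but are not diffeomorphic to any knot trace. We give a short proof. Two elementary lemmas about knots replace the explicit handle diagrams, and a single inequality gives both the obstruction and the infinitude.

## 1. Introduction

The *$n$-trace* $X_n(K)$ of a knot $K\subset S^3$ is $B^4$ with an $n$-framed 2-handle attached along $K$. "Slice" means smoothly slice.

**Theorem A** (Hayden–Piccirillo [HP, Theorem 1.1]). *For every $n\in\mathbb Z$ there are infinitely many pairs of homeomorphic smooth 4-manifolds $W$ and $W'$ such that $W'$ is the $n$-trace of a slice knot, yet $W$ is not diffeomorphic to the trace of any knot in $S^3$.*

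### Previous work

Akbulut [A2] found the first homeomorphic but non-diffeomorphic knot traces, and Yasui [Y] found such pairs for all framings. There are now proofs by Khovanov homology (Ren–Willis [RW], Nahm [N]) and by knot Floer homology (see Hom–Wan [HW]). In those pairs both manifolds are traces.

Levine and Lidman [LL] found 4-manifolds homotopy equivalent to $S^2$ that are not traces. Their obstruction depends only on the boundary and the intersection form, so it cannot apply to a manifold homeomorphic to a trace.

To my knowledge, the only proof of Theorem A is the one in [HP]. It draws a family of Stein handlebodies and computes their Thurston–Bennequin and rotation numbers. It then redraws them after a cork twist, follows the diagram through isotopies and three handle slides to obtain a knot trace, and finds a ribbon move for the resulting knot. These steps rest on six figures. The obstruction uses the trace embedding lemma, the Seiberg–Witten blow-up formula and the adjunction inequality for spheres. A further genus argument shows that the family is infinite.

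### What is new

The theorem is not new, and we keep the outline of [HP]: twist a cork inside a Stein domain that embeds in $\#_n\mathbb{CP}^2$. The proof is simpler in three ways.

1. **No diagram has to be found or checked.** That $W'$ is the trace of a slice knot comes from a general fact: every knot homotopic to a knot $A$ is a band sum of $A$ with an unknot (Lemma 2). We never need to identify the slice knot.
2. **One move does all the Legendrian work.** Lemma 1 builds the cork, and it also makes the Thurston–Bennequin number of the remaining attaching circle large. The exact invariants of that circle are never computed.
3. **One inequality finishes the proof.** It uses only the basic case of the adjunction inequality, for surfaces of square zero and positive genus. The trace embedding lemma, the blow-up formula and the case of spheres are not invoked.

No result of [HP] is used.

To state the inequality, let $W$ be a compact oriented smooth 4-manifold with $H_2(W)\cong\mathbb Z$. Consider a smooth 4-ball $D\subset\operatorname{int}W$ and a compact connected oriented smooth surface $F$, properly embedded in $\operatorname{int}W\setminus\operatorname{int}D$. Require that $\partial F$ is a knot in $\partial D$ and that $[F]$ generates $H_2(W,D)\cong H_2(W)$. The *cone genus* $g_c(W)$ is the least genus of $F$ over all such pairs $(D,F)$.

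This is a diffeomorphism invariant, independent of orientation. It is finite, since we can puncture a closed surface representing a generator. It vanishes for every knot trace: take the 0-handle and the core of the 2-handle, pushed into the interior.

**Theorem B.** *For all integers $n,k\ge0$ there are a slice knot $K$ and a smooth 4-manifold $W$ homeomorphic to $X_n(K)$ such that*
$$4g_c(W)\ \ge\ k-n .$$

*Proof of Theorem A from Theorem B.* Fix $n\geq 0$. For $k>n$ we have $g_c(W)>0$, so $W$ is not a trace. As $k\to\infty$ the finite numbers $g_c(W)$ are unbounded, so infinitely many diffeomorphism types occur. For negative $n$, reverse orientations. This turns $X_n(K)$ into the $(-n)$-trace of the mirror of $K$, which is also slice. ∎

## 2. Conventions and quoted results

We use standard handle calculus [GS]. A dot on an unknot means that a neighbourhood of its pushed-in spanning disc is removed from $B^4$, which amounts to attaching a 1-handle. Framings are measured against the Seifert framing in $S^3$.

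Write $S^3=\mathbb R^3\cup\{\infty\}$, with cylindrical coordinates $(r,\theta,z)$, and call $z$ the *height*. Throughout,
$$A=(z\text{-axis})\cup\{\infty\}.$$
Give $S^3\setminus A$ the contact form $dz+\log r\,d\theta$. A Legendrian link is described by its *front*, its projection to the $(\theta,z)$-cylinder. Fronts have cusps instead of vertical tangencies, and at a crossing the strand of smaller slope is in front. Cutting the cylinder along a vertical line gives Gompf's standard form with one 1-handle [G, §2], and $A$ is the corresponding dotted circle.

We use the following elementary facts [G, §§1–2].

- For a Legendrian knot, $tb=\text{writhe}-\#\{\text{left cusps}\}$.
- Adding a zigzag lowers $tb$ by $1$ and changes the rotation number $\operatorname{rot}$ by $+1$ or $-1$, as we choose.
- Every knot can be made Legendrian by a $C^0$-small isotopy.

We quote four classical theorems. All four are also used in [HP].

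**(T1)** (Freedman [F]; see also [B].) Every diffeomorphism between the boundaries of two compact contractible smooth 4-manifolds extends to a homeomorphism between them.

**(T2)** (Eliashberg [E], Gompf [G, Proposition 2.3].) Dot $A$, and attach a 2-handle with framing $tb-1$ along each component of an oriented Legendrian link in $S^3\setminus A$. The result is a Stein domain. Its first Chern class is represented by the cochain that assigns to each 2-handle the rotation number of its attaching circle.

**(T3)** (Lisca–Matić [LM, §3].) Every Stein domain of real dimension 4 embeds holomorphically in a closed Kähler surface with $b_2^+>1$.

**(T4)** (Kronheimer–Mrowka [KM1], with Witten [Wi] or Taubes [T].) Let $X$ be a closed Kähler surface with $b_2^+>1$. If $\Sigma\subset X$ is a closed connected oriented smooth surface of positive genus with $\Sigma\cdot\Sigma=0$, then $|\langle c_1(X),[\Sigma]\rangle|\le 2g(\Sigma)-2$.

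Adding a trivial handle to $\Sigma$ shows that, whatever the genus,
$$\Sigma\cdot\Sigma=0\quad\Longrightarrow\quad|\langle c_1(X),[\Sigma]\rangle|\le 2g(\Sigma).\tag{1}$$

## 3. Two lemmas about knots

The first lemma is Markov stabilization about the axis $A$. The idea of raising $tb$ by running a curve over the 1-handle of a cork is taken from Akbulut and Yasui [AY].

**Lemma 1.** *Let $L\subset S^3\setminus A$ be an oriented Legendrian knot that reaches above height $c$, and let $\varepsilon=\pm1$. There is a smooth isotopy of $\mathbb R^3$, compactly supported in $\{z>c\}$, that takes $L$ to a Legendrian knot $L'\subset S^3\setminus A$ with*
$$tb(L')=tb(L)+1,\qquad \operatorname{lk}(L',A)=\operatorname{lk}(L,A)+\varepsilon .$$
*The isotopy is allowed to move $L$ across $A$.*

*Proof.* Choose a short smooth arc of the front that lies above height $c$ and has no part of the front directly above it. A Legendrian Reidemeister I move on this arc preserves $tb$ and creates another such arc pointing in the opposite direction. So we may assume that the arc points in the direction of $\varepsilon\,\partial_\theta$.

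Raise the arc until it is horizontal and is the highest part of the front. Just above it, draw a horizontal circle around the cylinder, oriented the same way. Join the circle to $L$ by replacing two parallel arcs with a crossing: $=$ becomes $\times$.

This adds one positive crossing and no cusps, and it changes the linking number with $A$ by $\varepsilon$. The new circle bounds a horizontal disc lying above the rest of $L$. So in $\mathbb R^3$ we have only added a kink. ∎

Start with a horizontal circle, which has $tb=0$ and linking number $1$ with $A$. Apply Lemma 1 with $\varepsilon=+1$, apply it again with $\varepsilon=-1$, and add one zigzag. We obtain a Legendrian knot $G$ such that
$$G\text{ is unknotted in }S^3,\qquad \operatorname{lk}(G,A)=1,\qquad tb(G)=1.\tag{2}$$
Fix $G$ from now on. It plays the role of the Mazur curve in Akbulut's cork [A1, AM], but we use nothing about it except (2).

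A *band* $b$ from $A$ to a disjoint knot $\gamma$ is an embedded rectangle that meets $A\cup\gamma$ exactly in two opposite edges, one on each knot. We call these edges its *ends* and the other two its *sides*. The *band sum* $A\#_b\gamma$ is obtained from $A\cup\gamma$ by replacing the ends with the sides.

The second lemma is in the spirit of Kinoshita's theorem that the constituent knots of a theta-curve can be prescribed [Ki].

**Lemma 2.** *Let $N=S^3\setminus G$. Every knot homotopic to $A$ in $N$ is isotopic in $N$ to a band sum $A\#_b\gamma$, where $b\subset N$ and $\gamma$ bounds an embedded disc in $N$. The disc may meet $A$ and $b$.*

*Proof.* Homotopic knots differ by isotopies and finitely many crossing changes. We induct on the number of crossing changes. If there are none, take a tiny circle $\gamma$ next to $A$ and a trivial band.

Suppose that $H=A\#_b\gamma$ is as in the statement. A crossing change of $H$ is made by pushing a finger of $H$ along an arc $a$ from $H$ to itself, and then through the strand of $H$ at the far end. Isotoping $a$ while keeping its endpoints on $H$ and its interior off $H$ does not change the isotopy class of the result.

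Slide the endpoints of $a$ along $H$ so that $a$ starts on $\gamma\setminus b$ and ends on $A\setminus b$. Then remove each intersection of $a$ with $b$ by pushing it along $b$ and off an end. This is allowed because the ends of $b$ are not part of $H$.

The crossing change now leaves $A$ and $b$ alone and simply pushes $\gamma$ through $A$. That is an isotopy of $\gamma$ in $N$, so the new $\gamma$ still bounds a disc in $N$. ∎

Call a knot $\gamma\subset S^3\setminus(A\cup G)$ **good** if

- **(a)** $\gamma$ bounds an embedded disc in $S^3\setminus G$, and
- **(b)** there are a band $b\subset S^3\setminus G$ from $A$ to $\gamma$ and an embedded disc $\Delta$ bounded by $G$ such that $A\#_b\gamma$ meets $\Delta$ transversely in exactly one point.

Goodness is preserved by ambient isotopies that preserve $A$ and $G$.

**Corollary 3.** *There are good Legendrian knots with arbitrarily large $tb$.*

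*Proof.* By (2), $S^3\setminus G$ is an open solid torus in which $A$ is homotopic to a meridian of $G$. A meridian meets a spanning disc of $G$ once, so Lemma 2 gives a good knot $\gamma$. Let $b$ and $\Delta$ be as in (b).

We first arrange that $\gamma$ reaches higher than $b\cup\Delta$. By (b), one of the two sides of $b$ misses $\Delta$. Pushing this side slightly off $b$ gives an arc $\rho$ from $\gamma$ to $A$ that misses $b\cup\Delta$. After an isotopy supported near $A$ that slides $A$ along itself, $\rho$ ends at $\infty$.

Now $b\cup\Delta$ is a compact subset of $\mathbb R^3$, so it lies in an open ball of some radius $c$ about the origin. Push a finger of $\gamma$ along $\rho$ until it leaves this ball, and then up above height $c$, avoiding $A$ and staying outside the ball. This preserves (a) and (b).

Make $\gamma$ Legendrian by a $C^0$-small isotopy supported near $\gamma$, carrying $b$ and $\Delta$ along. Then $\gamma$ still reaches above height $c$, while $b$, $\Delta$ and $G=\partial\Delta$ lie below it. Apply Lemma 1 to $\gamma$ repeatedly. Each application raises $tb(\gamma)$ by $1$. Each is an isotopy supported above height $c$, so it preserves (a) and (b). ∎

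## 4. Proof of Theorem B

Fix $n,k\ge0$. By Corollary 3, choose an oriented good Legendrian knot $\gamma$ with $tb(\gamma)\ge n+1+k$. Define two 4-manifolds by labelling the link $A\cup G\cup\gamma$ as follows.

| | $A$ | $G$ | $\gamma$ |
|---|---|---|---|
| $W$ | dotted | framing $0$ | framing $n$ |
| $W'$ | framing $0$ | dotted | framing $n$ |

**Step 1. $W$ is homeomorphic to $W'$.**

Let $C\subset W$ and $C'\subset W'$ be obtained by omitting the handle on $\gamma$. Both are contractible, since $\operatorname{lk}(G,A)=1$. Both have as boundary the $0$-surgery $Y$ on $A\cup G$. By (T1), the identity of $Y$ extends to a homeomorphism $C\to C'$. The last handle is attached along the same framed knot in $Y$ in both cases, so this map extends to an orientation-preserving homeomorphism $W\to W'$.

**Step 2. $W'$ is the $n$-trace of a slice knot.**

The manifold $W'$ is $S^1\times B^3$, given by the dotted circle $G$, with 2-handles attached along $A$ and $\gamma$. Slide the handle on $A$ over the handle on $\gamma$ along the band $b$, and call the resulting handle $h$. Its attaching circle is a band sum of $A$ with a parallel copy of $\gamma$, so it is isotopic in $S^3\setminus G$ to $A\#_b\gamma$. By (b), $h$ cancels the 1-handle:
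$$(S^1\times B^3)\cup h\cong B^4 .$$
So $W'$ is a trace of the knot $K$ that $\gamma$ represents in the boundary of this ball.

By (a), $\gamma$ bounds a disc in $S^3\setminus G$. Pushing its interior into $S^1\times B^3$ gives a slice disc for $K$. This disc and the core of the handle on $\gamma$ form a sphere of square $n$ that generates $H_2(W')$. Hence $W'=X_n(K)$.

In particular, $H_2(W)\cong\mathbb Z$ is generated by a class $\alpha$ with $\alpha\cdot\alpha=n$.

**Step 3. $W$ embeds in $P=\#_n\mathbb{CP}^2$, preserving orientation.** (Here $P=S^4$ if $n=0$.)

By the meaning of the dot, $W$ is contained in the manifold obtained by erasing $A$. By (2) and (a), $G\cup\gamma$ is an unlink. So that manifold is the boundary sum of the disc bundles over $S^2$ with Euler numbers $0$ and $n$. It embeds in $P$ as a neighbourhood of two disjoint spheres joined by an arc: a small unknotted sphere, and the connected sum of the $n$ projective lines (another small unknotted sphere if $n=0$).

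**Step 4. $W$ embeds, preserving orientation, in a closed Kähler surface $Z$ with $b_2^+(Z)>1$ and $|\langle c_1(Z),\alpha\rangle|\ge k$.**

Add $m=tb(\gamma)-n-1\ge k$ zigzags to $\gamma$, all of the same sign. Both 2-handles of $W$ now have framing $tb-1$, so $W$ is Stein by (T2). Up to sign, $\alpha$ is the handle on $\gamma$ minus $\operatorname{lk}(\gamma,A)$ times the handle on $G$. Therefore
$$\pm\langle c_1(W),\alpha\rangle=\operatorname{rot}(\gamma)-\operatorname{lk}(\gamma,A)\operatorname{rot}(G).$$
The two choices of sign for the zigzags give values that differ by $2m$, so one of them has absolute value at least $k$. Make that choice and apply (T3).

**Step 5. $4g_c(W)\ge k-n$.**

Let $(D,F)$ realize $g_c(W)$. By Steps 3 and 4, both $Z$ and $P$ contain a copy of $D\cup F$. Remove $\operatorname{int}D$ from each, reverse the orientation of $P$, and glue by the identity of $\partial D$. The result is
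$$X=Z\,\#\,\overline P=Z\,\#\,n\overline{\mathbb{CP}^2}.$$
This is the blow-up of $Z$ at $n$ points, so it is a Kähler surface with $b_2^+>1$. The class $c_1(X)$ agrees with $c_1(Z)$ on $H_2(Z)$ and takes the value $1$ on each exceptional class $e_1,\dots,e_n$.

The two copies of $F$ glue to a closed connected oriented smooth surface $\Sigma\subset X$ of genus $2g_c(W)$. (Such a doubling also underlies the obstruction in [HP].) With a suitable orientation,
$$[\Sigma]=\alpha+\sum a_ie_i ,$$
where $\sum a_ie_i$ is, up to sign, the image of $\alpha$ in $H_2(\overline P)$. That image has square $-n$, so $\sum a_i^2=n$. Hence
$$\Sigma\cdot\Sigma=n-n=0\qquad\text{and}\qquad\Big|\sum a_i\Big|\le\sum a_i^2=n .$$
Inequality (1) now gives
$$4g_c(W)=2g(\Sigma)\ \ge\ \Big|\langle c_1(Z),\alpha\rangle+\sum a_i\Big|\ \ge\ k-n .$$
This proves Theorem B, and with it Theorem A. ∎

## 5. Remarks

These remarks are not needed for the proof above.

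**Spines.** The proof also gives the sharper form of Theorem A in [HP, Theorem 4.1, genus $0$]. For $k>n\ge0$, the manifold $W$ is Stein and embeds in $\#_n\mathbb{CP}^2$. Since $g_c(W)>0$, no smoothly embedded knot trace carries $H_2(W)$. A piecewise-linear sphere has a knot trace as a neighbourhood, so $W$ has no piecewise-linear spine. The sphere of Step 2 and the homeomorphism of Step 1 give it a locally flat topological spine.

**Homeomorphism types.** For each $n$, the examples realize infinitely many homeomorphism types, so the traces $W'$ can also be taken pairwise distinct. Assume $n\geq0$, and let $\xi$ be the contact structure on $\partial W$ induced by the Stein structure. The homotopy class of $\xi$ determines $|\langle c_1(W),\alpha\rangle|$:

- For $n=0$, this number is the divisibility of $c_1(\xi)$ in $H^2(\partial W)\cong\mathbb Z$.
- For $n>0$, it is determined by Gompf's invariant $c_1^2-2\chi-3\sigma=\langle c_1(W),\alpha\rangle^2/n-7$ [G, §4].

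On a closed oriented 3-manifold, only finitely many homotopy classes of plane fields contain fillable contact structures [KM2]. So infinitely many boundaries occur as $k\to\infty$.
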